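# Global stability in nonlocal structured population models: the optimal alignment condition, and bistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mutation–selection equation with rank-one competition considered by Coville and Girardin. We prove global exponential convergence to the positive steady state, for every competition exponent $p\ge1$, under one affine condition on the coefficients. It contains their four global criteria and makes all but one of their local criteria global. The remaining criterion does not imply global stability. On an atomless space our condition is also necessary for stability under all mutation operators with a given invariant measure. When it fails, we give explicit spectral gap thresholds for global stability. Finally, we prove their bistability conjecture.

## 1. Introduction

### 1.1 Previous results

Coville and Girardin [CG] study

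$$\partial_tu=\mathcal Mu+u\Big(r-b\int_\Omega c\,u^p\,d\mu\Big),\qquad p\ge1,\tag{1}$$

where $\mathcal M$ generates an irreducible Markov semigroup and $r,b,c>0$. If $u^*$ is the positive steady state, then $v=u/u^*$ solves

$$\partial_tv=\widetilde{\mathcal M}v+\tilde b\,v\Big(1-\int_\Omega\tilde c\,v^p\,d\mu\Big).\tag{2}$$

Here $\widetilde{\mathcal M}v=(\mathcal M(u^*v)-v\mathcal Mu^*)/u^*$, $\tilde b=b\int c(u^*)^pd\mu$, and $\tilde c$ is the probability density proportional to $c(u^*)^p$.

Their Theorem 1.4 gives local stability under each of the following conditions.

- **(LAS.1)** The measure $\tilde c\mu$ is invariant, and the semigroup converges exponentially in the phase space.
- **(LAS.2)** The measure $(\tilde c/\tilde b)\mu$ is invariant, and the Dirichlet form has a spectral gap.
- **(LAS.3)** $\widetilde{\mathcal M}$ is normal on $L^2(\mu)$, with compact resolvent and a spectral gap. In addition, (a) $\tilde b$ is constant, or (b) $\tilde c$ is constant, or (c) the spectrum of $-\widetilde{\mathcal M}$ lies in $\{\operatorname{Re}\lambda\ge|\operatorname{Im}\lambda|\}$ and $\tilde b,\tilde c$ satisfy an angle condition.

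Their Theorem 1.6 gives global stability under each of the following.

- **(GAS.1)** (LAS.1), with $p=1$ and $\tilde b$ constant.
- **(GAS.2)** (LAS.2), with $p=1$ and an additional lower bound $(\mathcal{CS})$ on the gap.
- **(GAS.3)** (LAS.3a), with $p\le2$ or in finite dimension.
- **(GAS.4)** $p=2$, the data are regular, and $(\tilde c/\tilde b)\widetilde{\mathcal M}$ is self-adjoint with compact resolvent. This extends Jabin and Liu [JL].

They also conjecture that, with three phenotypes and symmetric $\mathcal M$, a stable steady state can coexist with a stable limit cycle [CG, Conjecture 1.7].

The other relevant results known to me are these.

- For diffusions, Coville [C] proved global stability for constant $b$ and all $p$, and for small perturbations of such kernels when $p\in\{1,2\}$. See [CF] for finite systems.
- Fassoni [F] proved global convergence when $p=1$ and $\tilde c\mu$ is invariant, extending a finite-dimensional result of Giaimo, Shah, Raatz and Traulsen. He also allows more general growth laws.
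- For $\mathcal M=d\Delta$ and $p=1$, Lou and Xin [LX] proved *linear* stability under a weighted angle condition, for large $d$, and in some cases for small $d$. They also constructed supercritical and subcritical Hopf bifurcations. Their theorem does not give a stable cycle coexisting with a stable steady state.
- The linear problem for matrices is studied in [BR, AR].

### 1.2 Setting

Let $(X,\nu)$ be a probability space with $\dim L^2(\nu)\ge2$. Write
$$\langle f\rangle=\int f\,d\nu,\qquad f^\circ=f-\langle f\rangle,\qquad \operatorname{Var}f=\|f^\circ\|_2^2 .$$
Let $f_-$ and $f_+$ be the essential infimum and supremum of $f$, and put $\operatorname{osc}f=f_+-f_-$.

Let $T_t$ be a positive $C_0$-semigroup on $L^2(\nu)$ with $T_t1=1$ and $\langle T_tf\rangle=\langle f\rangle$. It is a contraction on every $L^q(\nu)$. Let $A$ be its generator, and define the *gap*
$$\sigma=\inf\{-\langle fAf\rangle:\ f\in D(A),\ \langle f\rangle=0,\ \|f\|_2=1\}\ge0 .$$
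Then $\|T_tf^\circ\|_2\le e^{-\sigma t}\|f^\circ\|_2$.

Let $b,g\in L^\infty(\nu)$ satisfy $b_->0$, $g_->0$ and $\langle g\rangle=1$. We study mild solutions of

$$\partial_tv=Av+s(t)\,b\,v,\qquad s(t)=1-\langle g\,v(t)^p\rangle,\tag{3}$$

where $v^p$ means $|v|^p$ if $p>1$. This is (2), with $A=\widetilde{\mathcal M}$, with $\nu$ its invariant measure, with $\tilde b$ renamed $b$, and with $g\nu=\tilde c\mu$.

A *mixing space* is a Banach space $E$, continuously embedded in $L^{\max(p,2)}(\nu)$, such that:

- $1\in E$, and multiplication by $b$ is bounded on $E$;
- $T_t$ is a $C_0$-semigroup on $E$, and $\|T_tf-\langle f\rangle\|_E\le Ce^{-\gamma t}\|f\|_E$ for some $C,\gamma>0$.

If $\sigma>0$, interpolation shows that $L^q(\nu)$ is a mixing space for every finite $q\ge\max(p,2)$.

We call the state $1$ *globally stable in $E$* if it is locally exponentially stable in $E$ and attracts every solution with $0\le v_0\in E$, $v_0\neq0$. All such solutions then converge exponentially.

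**Definition.** The pair $(b,g)$ is *aligned* if $b$ is constant, or if $g=\alpha+\beta b$ for some $\alpha\in\mathbb R$ and $\beta\ge0$. For $1\le q\le\infty$ put
$$\Delta_q=\inf_{\alpha\in\mathbb R,\ \beta>0}\frac{\|g-\alpha-\beta b\|_q^2}{4\beta}.$$

We have $\Delta_1\le\Delta_2\le\Delta_\infty$, and
$$\Delta_2=\tfrac12\big(\|b^\circ\|_2\|g^\circ\|_2-\langle b^\circ g^\circ\rangle\big),\qquad \Delta_\infty=\inf_{\beta>0}\frac{\operatorname{osc}(g-\beta b)^2}{16\beta}.$$
Each $\Delta_q$ vanishes exactly for aligned pairs. Indeed, if $b$ is not constant, a minimizing sequence $(\alpha_k,\beta_k)$ is bounded, so $\Delta_q=0$ gives $g=\alpha+\beta b$ with $\beta\ge0$. The converse is immediate.

### 1.3 Results

**Theorem 1 (global stability).** *Let $p\ge1$ and let $E$ be a mixing space. The state $1$ is globally stable in $E$ in each of these cases:*

*(a) $(b,g)$ is aligned;*

*(b) $p>1$ and $\ \sigma g_->2\max\big(p,\frac p{p-1}\big)\,\Delta_\infty$;*

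*(c) $p=1$ and $\ \sigma g_->2\,(b_+/b_-)^2\,\operatorname{osc}(b)\,\min_{\beta\ge0}\operatorname{osc}(g-\beta b)$.*

No compactness, normality or reversibility is assumed, and (a) allows $\sigma=0$.

**Theorem 2 (local stability).** *The state $1$ is locally exponentially stable in every mixing space in each of these cases:*

*(a) $(b,g)$ is aligned, or $\sigma>p\Delta_2$;*

*(b) $A$ is self-adjoint on $L^2(\nu)$ and $\sigma+p\langle b\rangle>p\Delta_2$;*

*(c) $\langle fA^2f\rangle\ge0$ for all real $f\in D(A^2)$, and $\langle b\rangle>\Delta_2$.*

**Theorem 3 (necessity of alignment).** *Suppose that $\nu$ has no atoms and $0<\sigma_0<p\Delta_1/4$. There is a bounded kernel $J\ge\sigma_0$ such that*
$$Af(x)=\int J(x,y)\big(f(y)-f(x)\big)\,d\nu(y)$$
*has invariant measure $\nu$ and gap at least $\sigma_0$, and the linearization of (3) at $1$ has an eigenvalue with positive real part. If $X$ is a bounded domain in $\mathbb R^N$, then $J$ can be chosen smooth.*

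On an atomless space we therefore have a dichotomy. If $(b,g)$ is aligned, then $1$ is globally stable for every $p$ and every mixing generator. Otherwise, for every $p$, some mixing generator makes it linearly unstable.

**Theorem 4 (bistability).** *Let $p\ge1$.*

*(a) There is a system (1) with three phenotypes, symmetric irreducible $\mathcal M$ and positive $r,b,c$, whose steady state is locally exponentially stable and which also has a positive, hyperbolic, attracting periodic orbit. Thus Conjecture 1.7 of [CG] is true.*

*(b) There is a finite system with symmetric $\widetilde{\mathcal M}$ that satisfies (LAS.3c) and has a nonconstant nonnegative periodic solution.*

**Corollary 5.** *In (1), let $\mathcal M=d\Delta$ with Neumann conditions on a smooth bounded domain. Let $r,b,c\in C(\overline\Omega)$, with $b,c>0$ and $\int r>0$. Then $u^*$ is globally stable in $C(\overline\Omega)$:*

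*(i) for every $p\ge1$, when $d$ is sufficiently large;*

*(ii) for every $d>0$, when $c=\alpha+\beta b$ with $\beta\ge0$, and either $p=2$ or $r/b$ is constant.*

Part (i) upgrades [LX, Theorem 2.1] from linear to global stability, and from $p=1$ to all $p$.

### 1.4 Comparison with [CG]

Each condition of [CG] supplies an invariant measure. Their semigroup extends to the closure of their phase space in $L^2(\nu)$, because $(T_tf)^2\le T_t(f^2)$. Their conditions then read as follows.

| Conditions in [CG] | $\nu$ proportional to | Coefficients | Mixing space |
|---|---|---|---|
| LAS.1, GAS.1 | $\tilde c\mu$ | $g=1$ | their phase space |
| LAS.2, GAS.2, GAS.4 | $(\tilde c/\tilde b)\mu$ | $g=b/\langle b\rangle$ | $L^q$, since $\sigma>0$ |
| LAS.3a, GAS.3 | $\mu$ | $b$ constant | $L^q$, since $\sigma>0$ |
| LAS.3b | $\mu$ | $g=1$ | $L^q$, since $\sigma>0$ |

All four rows are aligned. So Theorem 1(a) makes (LAS.1), (LAS.2), (LAS.3a) and (LAS.3b) global. It removes every restriction on $p$, the condition $(\mathcal{CS})$, and the need for self-adjointness in (GAS.4). For constant $b$, the proof gives convergence in any norm in which $T_tv_0$ converges. The family $g=\alpha+\beta b$ with $\alpha\beta\neq0$ is new.

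The remaining condition (LAS.3c) cannot be made global, by Theorem 4(b). Its angle condition is exactly $\langle b\rangle>\Delta_2$, as is the condition in [LX, Lemma 3.1]. A normal generator with spectrum in the stated cone satisfies $\langle fA^2f\rangle\ge0$. Hence Theorem 2(c) contains (LAS.3c), and Theorem 2(b) strengthens the lemma of Lou and Xin.

I do not claim that the numerical constants in the thresholds are optimal.

## 2. Proof of Theorem 2

We use the rank-one characteristic equation, as in [BR, CG, LX]. The multiplier $\lambda+\sigma$ below is in the spirit of Popov's criterion in control theory.

The nonlinearity of (3) is $C^1$ on $E$, and the linearization at $1$ is $h\mapsto Ah-pb\langle gh\rangle$. The semigroup $T_t$ is quasi-compact on $E$, since it converges in norm to a rank-one operator. Quasi-compactness is preserved by compact perturbations of the generator. A quasi-compact semigroup is exponentially stable if its generator has no eigenvalue with $\operatorname{Re}\lambda\ge0$. Both facts are in [EN, §V.3]. By the principle of linearized stability, it suffices to exclude such eigenvalues.

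Suppose that $\lambda h=Ah-pb\langle gh\rangle$ with $h\ne0$ and $x=\operatorname{Re}\lambda\ge0$. By mixing, $\lambda-A$ and $\bar\lambda-A$ are invertible on the mean-zero subspace of $E$.

If $\langle gh\rangle=0$, then $h^\circ=0$, and so $h=\langle gh\rangle=0$. We may therefore normalize $p\langle gh\rangle=-1$. Then $\lambda\langle h\rangle=\langle b\rangle$, so $\lambda\neq0$, and

$$(\lambda-A)h^\circ=b^\circ,\qquad \frac1p+\frac{\langle b\rangle}{\lambda}+\langle gh^\circ\rangle=0.\tag{4}$$

For real $f$ with mean zero and $\tau>0$, we have

$$\langle bf\rangle\ge\tau\|f\|_2^2\quad\Longrightarrow\quad\langle gf\rangle\ge-\Delta_2/\tau.\tag{5}$$

Indeed, for $\rho=g-\alpha-\beta b$ with $\beta>0$,
$$\langle gf\rangle\ge\beta\tau\|f\|_2^2-\|\rho\|_2\|f\|_2\ge-\|\rho\|_2^2/(4\beta\tau).$$

**(a)** Take $f=\operatorname{Re}h^\circ$. Then
$$\langle bf\rangle=\operatorname{Re}\langle\overline{h^\circ}(\lambda-A)h^\circ\rangle\ge\sigma\|f\|_2^2 .$$
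The real part of (4) gives $\langle gf\rangle\le-1/p$. This contradicts (5) if $\sigma>p\Delta_2$. If $g=\alpha+\beta b$ with $\beta\ge0$, then $\langle gf\rangle=\beta\langle bf\rangle\ge0$. If $b$ is constant, then $f=0$. Both cases are again contradictory.

**(b)** Take $f=\operatorname{Re}((\lambda+\sigma)h^\circ)=Q(-A)b^\circ$, where $Q(\xi)=\operatorname{Re}\frac{\lambda+\sigma}{\lambda+\xi}$. Since $0\le Q\le1$ on $[\sigma,\infty)$, we have $\langle bf\rangle\ge\|f\|_2^2$. Multiply the second equation of (4) by $\lambda+\sigma$, take real parts and use (5). This gives $0\ge\sigma/p+\langle b\rangle-\Delta_2$, a contradiction.

**(c)** The function $k=(\bar\lambda-A)^{-1}(\lambda-A)^{-1}b^\circ$ is real and lies in $D(A^2)$. Take $f=\operatorname{Re}(\lambda h^\circ)=|\lambda|^2k-xAk$. Then $b^\circ-f=A^2k-xAk$, so
$$\langle f(b^\circ-f)\rangle=|\lambda|^2\langle kA^2k\rangle-x|\lambda|^2\langle kAk\rangle-x\langle (Ak)A(Ak)\rangle+x^2\|Ak\|_2^2\ge0 .$$
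Multiply the second equation of (4) by $\lambda$, take real parts and use (5). This gives $0\ge\langle b\rangle-\Delta_2$, a contradiction. ∎

## 3. Proof of Theorem 1

Let $v$ be the maximal mild solution in $E$ with $0\le v_0\neq0$, and put
$$m=\langle v^p\rangle,\qquad n=\langle bv^p\rangle,\qquad\Theta(t)=\int_0^ts(\tau)\,d\tau .$$
We will show that $s\in L^2(0,\infty)$, using a Lyapunov function $\Phi(m)-\Theta$. It is a nonlinear variant of Volterra's function $\langle v-\log v\rangle$. The use of $\langle v^q\rangle$ as a relative entropy goes back to [MMP, C].

### 3.1 Preliminary estimates

Duhamel's formula gives, in $E$ and locally uniformly in $t$,

$$v(t+h)=T_hv(t)+hs(t)bv(t)+o(h)=T_h\big(e^{hs(t)b}v(t)\big)+o(h).\tag{6}$$

So $v(t)$ is the limit of the products of the positive operators $T_he^{hs(jh)b}$, applied to $v_0$. In particular $v\ge0$. Also $\langle v\rangle'=s\langle bv\rangle$, so $\langle v\rangle>0$.

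We write $D^+$ for the upper right Dini derivative. We use Hölder's inequality for positive operators:

$$T_h(F^\theta G^{1-\theta})\le(T_hF)^\theta(T_hG)^{1-\theta}\qquad(F,G\ge0,\ 0\le\theta\le1).\tag{7}$$

The first lemma is an inequality of Stroock–Varopoulos type.

**Lemma 6.** *For $1\le q\le\max(p,2)$,*
$$D^+\langle v^q\rangle\le qs\langle bv^q\rangle-2\min(1,q-1)\,\sigma\operatorname{Var}(v^{q/2}).$$

*Proof.* The case $q=1$ was just noted. For $q>1$ the map $\|\cdot\|_q^q$ is $C^1$ on $L^q$, so (6) gives
$$\langle v(t+h)^q\rangle=\langle(T_hv)^q\rangle+qhs\langle bv^q\rangle+o(h).$$
Put $f=v^{q/2}$. If $q\ge2$, then $(T_hv)^q\le(T_hf)^2$ by Jensen's inequality. If $1<q<2$, apply (7) with $F=f$, $G=f^2$ and $\theta=2(q-1)/q$:
$$(T_hv)^q\le\big((T_hf)^2\big)^{q-1}\big(T_h(f^2)\big)^{2-q}\le(q-1)(T_hf)^2+(2-q)T_h(f^2).$$
In both cases, integrate and use $\langle(T_hf)^2\rangle\le\langle f^2\rangle-(1-e^{-2\sigma h})\operatorname{Var}f$. ∎

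In particular $D^+m\le pn(1-g_-m)$, and $n\ge b_-m$. So $m$, $s$ and $\langle v\rangle$ are bounded. The solution is therefore global in $E$, and

$$\limsup_{t\to\infty}m\le1/g_-.\tag{8}$$

The next lemma is the Jensen bound for a Feynman–Kac formula. It lets us avoid $\langle\log v\rangle$, which may be $-\infty$.

**Lemma 7.** *There is a constant $C$ such that $\langle b\rangle\Theta(t)\le\log\langle v(t)\rangle+C$ for all $t\ge0$. In particular, $\Theta$ is bounded above.*

*Proof.* Keep the function $s$ fixed. For $0\le\theta\le1$, let $w_\theta$ solve $\partial_tw=Aw+\theta sbw$ with initial value $v_0$. Thus $w_1=v$ and $w_0=T_tv_0$.

By (7), the inequality $w_\theta\le w_1^\theta w_0^{1-\theta}$ is preserved at each step of the product approximation, so it holds in the limit. Hence $\langle w_\theta\rangle\le\langle v\rangle^\theta\langle v_0\rangle^{1-\theta}$.

Also $\langle w_\theta(t)\rangle=\langle v_0\rangle+\theta\int_0^ts\langle bw_\theta\rangle$. Take logarithms, divide by $\theta$ and let $\theta\downarrow0$:
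$$\log\frac{\langle v(t)\rangle}{\langle v_0\rangle}\ge\int_0^ts(\tau)\frac{\langle bT_\tau v_0\rangle}{\langle v_0\rangle}\,d\tau .$$
The fraction in the integral tends to $\langle b\rangle$ exponentially, and $s$ is bounded. ∎

**Lemma 8.** *If $s\in L^2(0,\infty)$, then $v(t)\to1$ in $E$.*

*Proof.* Duhamel's formula, mixing and the bound on $\langle v\rangle$ give
$$\|v^\circ(t)\|_E\le R(t):=Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-\tau)}|s|\big(1+\|v^\circ\|_E\big)\,d\tau .$$
Hence
$$R'\le(-\gamma+C|s|)R+C|s|\le(-\gamma/2+C's^2)R+C|s| .$$
Since $s\in L^2$, Gronwall's lemma gives
$$R(t)\le C''\Big(e^{-\gamma t/2}+\int_0^te^{-\gamma(t-\tau)/2}|s|\,d\tau\Big)\to0 .$$
It follows that $s=1-\langle v\rangle^p+o(1)$, so $\int_t^{t+1}(1-\langle v\rangle^p)^2\to0$. The function $\langle v\rangle^p$ is Lipschitz in time, so $\langle v\rangle\to1$. ∎

We also need the following inequality, for real $f\in L^2$ and bounded $\rho$ with mean zero:

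$$|\langle\rho f^2\rangle|\le\operatorname{osc}(\rho)\,\|f\|_2\sqrt{\operatorname{Var}f}.\tag{9}$$

To prove it, normalize $\|f\|_2=1$ and let $a=(\rho_++\rho_-)/2$. Then $\langle\rho f^2\rangle=\langle(\rho-a)(f-1)(f+1)\rangle$, while $\|f-1\|_2\|f+1\|_2=2\sqrt{\operatorname{Var}f}$.

Each hypothesis of Theorem 1 implies that of Theorem 2(a). For (b) this holds because $g_-\le1$. For (c), let $\omega=\min_{\beta\ge0}\operatorname{osc}(g-\beta b)$ be attained at $\beta_0$. Taking $\beta=\beta_0+\tau$ gives
$$\Delta_2\le\Delta_\infty\le\inf_{\tau>0}\frac{(\omega+\tau\operatorname{osc}b)^2}{16\tau}=\frac{\omega\operatorname{osc}b}4 .$$
So local exponential stability holds. By Lemma 8, it remains to prove that $s\in L^2$.

### 3.2 Constant $b$ or constant $g$

If $b$ is constant, then $v=e^{b\Theta}T_tv_0$. Put $z=e^{-pb\Theta}$ and $G=\langle g(T_tv_0)^p\rangle$. Then $s=1-G/z$ and $z'=pb(G-z)$. The function $G$ tends exponentially to $\langle v_0\rangle^p>0$, hence so does $z$. Thus $s\to0$ exponentially.

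If $g=1$, then $s=1-m$ and $D^+m\le pn(1-m)$. So $\max(-s,0)\le Ce^{-pb_-t}$. Since $\Theta$ is bounded above, $s\in L^1$. Since $s$ is bounded, $s\in L^2$.

### 3.3 The rest of case (a), and case (b)

For $\beta>0$ put
$$\alpha=1-\beta\langle b\rangle,\qquad\rho=g-\alpha-\beta b,\qquad e=\langle\rho v^p\rangle,\qquad y=1-\alpha m .$$
Then $\langle\rho\rangle=0$ and

$$y=s+\beta n+e.\tag{10}$$

We claim that for some $\beta>0$ and $K>1/4$, and all large $t$,

$$\frac\beta pD^+m\le\beta ns-Ke^2.\tag{11}$$

In case (a), choose $\beta$ so that $\rho=0$. Then $e=0$, and (11) follows from Lemma 6.

In case (b), choose $\beta$ with $\operatorname{osc}(\rho)^2<8\beta\min(1,p-1)\sigma g_-/p$. By (9), $e^2\le\operatorname{osc}(\rho)^2\,m\operatorname{Var}(v^{p/2})$. Now (11) follows from (8) and Lemma 6.

Put $\kappa=1-1/(4K)>0$, so that $\xi^2+\xi e+Ke^2\ge\kappa\xi^2$ for all real $\xi$. Use (10) to eliminate first $s$, and then $\beta n$, from (11). This gives two inequalities:

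$$\frac\beta pD^+m\le\beta n\,(y-\kappa\beta n),\qquad\frac\beta pD^+m\le ys-\kappa s^2.\tag{12}$$

If $\alpha\le0$, then $y\ge1$. If $\alpha>0$, the first inequality gives $\limsup m\le(\alpha+\kappa\beta b_-)^{-1}<1/\alpha$. In both cases $y$ is positive and bounded for large $t$. For such $t$ define

$$W=\frac\beta p\int_0^m\frac{d\xi}{1-\alpha\xi}-\Theta.\tag{13}$$

The integral is nonnegative, so $W$ is bounded below by Lemma 7. The second inequality in (12) gives $D^+W\le-\kappa s^2/y$. Hence $s\in L^2$.

### 3.4 Case (c)

Here $p=1$ and $m'=ns$. By case (a) we may assume $\omega>0$ and $\operatorname{osc}b>0$. Put $B=b_+/b_-$, and use the notation of §3.3 with $\beta=\beta_0+2\omega/\langle b\rangle$. Then
$$g-\alpha=\beta_0b+\big((g-\beta_0b)^\circ+2\omega\big).$$
The bracket has infimum at least $\omega$ and oscillation $\omega$. Consequently
$$\alpha<g_-,\qquad\frac{g_+-\alpha}{g_--\alpha}\le\max(B,2),\qquad\operatorname{osc}\rho\le(2B-1)\omega .$$
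Since $\max(B,2)(2B-1)\le2B^2$, hypothesis (c) lets us choose $K_1,K_2>0$ with

$$K_1<\frac{g_-}{g_+-\alpha},\qquad K_2>\frac{\operatorname{osc}\rho}{g_--\alpha},\qquad K_2\operatorname{osc}b<K_1\sigma.\tag{14}$$

Put $\chi=\sqrt{\operatorname{Var}v/\langle v^2\rangle}$. Hölder's inequality gives $m^3\le\langle\sqrt v\rangle^2\langle v^2\rangle$, that is, $\operatorname{Var}\sqrt v\le m\chi^2$. By (9), $|e|\le\operatorname{osc}(\rho)\,m\chi$.

Since $n(1-g_+m)\le m'\le n(1-g_-m)$, all limit points of $z=1/m$ lie in $[g_-,g_+]$. So $y=m(z-\alpha)>0$ for large $t$. The function $W$ in (13) is then defined and bounded below. By (10) and (14), for large $t$,
$$W'=-\frac{s^2+se}{y}\le\frac{-zs^2+\operatorname{osc}(\rho)|s|\chi}{z-\alpha}\le-K_1s^2+K_2|s|\chi .$$

Next put $S=\frac12\log\langle v^2\rangle-\langle b\rangle\Theta$. It is bounded below by Lemma 7. Lemma 6 with $q=2$, and (9) applied to $b^\circ$, give
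$$D^+S\le\operatorname{osc}(b)|s|\chi-\sigma\chi^2 .$$
Therefore
$$D^+\big(\operatorname{osc}(b)\,W+K_2S\big)\le-K_1\operatorname{osc}(b)\,s^2+2K_2\operatorname{osc}(b)\,|s|\chi-K_2\sigma\chi^2 .$$
By (14), the right side is a negative definite form in $(|s|,\chi)$. Hence $s\in L^2$, and Theorem 1 is proved. ∎

### 3.5 Proof of Corollary 5

In this proof $b$ is the original coefficient in (1). The steady state is a principal eigenfunction of $d\Delta u^*+ru^*=\lambda_dbu^*$, normalized by $\int c(u^*)^p=\lambda_d$. The Rayleigh quotient gives $0<\lambda_d\le\max(r/b)$.

In (3) the coefficients are $\lambda_db$ and $g\propto c(u^*)^{p-2}$. Moreover $\nu\propto(u^*)^2dx$ and $-\langle fAf\rangle=d\langle|\nabla f|^2\rangle$. Thus
$$\sigma\ge d\mu_1(\min u^*/\max u^*)^2>0,$$
where $\mu_1$ is the first positive Neumann eigenvalue. Since $T_1$ is bounded from $L^2$ to $C(\overline\Omega)$, the space $C(\overline\Omega)$ is a mixing space.

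For (i), the function $\psi=u^*/\max u^*$ satisfies $\|\Delta\psi\|_\infty\le C/d$. The Neumann elliptic estimate gives $\operatorname{osc}\psi\le C'/d$. As $d\to\infty$, we thus have $\sigma\to\infty$, while $g_+$, $1/g_-$ and the right sides in Theorem 1(b),(c) stay bounded.

For (ii), either $p=2$ or $u^*$ is constant. So $g\propto c$, and Theorem 1(a) applies. ∎

## 4. Proof of Theorem 3

The idea is to rotate mass quickly around a cycle of sets along which $b$ and $g$ oscillate in opposite phase.

**Step 1: a test function.** Put $D_0=4\sigma_0/p<\Delta_1$. We find $\phi$ with
$$|\phi|\le1,\qquad\langle\phi\rangle=0,\qquad D:=-\langle b\phi\rangle\langle g\phi\rangle>D_0 .$$

Suppose there is none. Then the convex set of points $(\langle b\phi\rangle,-\langle g\phi\rangle)$, over $|\phi|\le1$ with $\langle\phi\rangle=0$, misses the open convex set $\{(x,y):x>0,\ xy>D_0\}$. A separating line gives $\beta,\beta'\ge0$, not both zero, with
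$$\langle(\beta b-\beta'g)\phi\rangle\le2\sqrt{\beta\beta'D_0}$$
for all these $\phi$. By duality, the $L^1$ distance from $\beta b-\beta'g$ to the constants is at most $2\sqrt{\beta\beta'D_0}$.

If $\beta\beta'=0$, then $b$ or $g$ is constant and $\Delta_1=0$. Otherwise, dividing by $\beta'$ gives $\Delta_1\le D_0$. Both are contradictions.

**Step 2: the generator.** We use Lyapunov's convexity theorem in the form of [DWW]. Given an atomless measure, finitely many integrable functions $f$, and a finite measurable partition of unity $(\varphi_j)$, there is a measurable partition $(X_j)$ with $\int_{X_j}f=\int\varphi_jf$ for each $f$ and $j$.

Let $n\ge3$ and $\theta_j=2\pi j/n$ for $j\in\mathbb Z/n\mathbb Z$. Apply the theorem to $f=1,b,g$ and $\varphi_j=(1+\phi\cos\theta_j)/n$. Then $\nu(X_j)=1/n$, and the averages of $b$ and $g$ on $X_j$ are
$$\langle b\rangle+\langle b\phi\rangle\cos\theta_j\qquad\text{and}\qquad1+\langle g\phi\rangle\cos\theta_j .$$
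With $a=n^{3/2}$, set
$$J(x,y)=\sigma_0+an\sum_j\mathbf 1_{X_j}(x)\mathbf 1_{X_{j+1}}(y).$$
Since $\int J(x,y)\,d\nu(y)=\int J(y,x)\,d\nu(y)$, the measure $\nu$ is invariant, and
$$-\langle fAf\rangle=\frac12\iint J(x,y)\big(f(x)-f(y)\big)^2d\nu\,d\nu\ge\sigma_0\operatorname{Var}f .$$

**Step 3: an unstable eigenvalue.** Let $\psi=e^{i\theta_j}$ on $X_j$. Then $A\psi=(z_n-\sigma_0)\psi$, where $z_n=a(e^{2\pi i/n}-1)$. Also $\langle g\psi\rangle=\langle g\phi\rangle/2$.

Write $b=\langle b\rangle+\langle b\phi\rangle\operatorname{Re}\psi+b'$. The remainder $b'$ is bounded uniformly in $n$ and has mean zero on each $X_j$. So $Ab'=-(\sigma_0+a)b'$.

For $\operatorname{Re}\lambda>0$, the function $F_n(\lambda)=1/p+\langle g(\lambda-A)^{-1}b\rangle$ therefore equals
$$\frac1p+\frac{\langle b\rangle}\lambda-\frac D4\Big(\frac1{\lambda+\sigma_0-z_n}+\frac1{\lambda+\sigma_0-\bar z_n}\Big)+\frac{\langle gb'\rangle}{\lambda+\sigma_0+a}.$$
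As $n\to\infty$, we have $\operatorname{Re}z_n\to0$ and $\operatorname{Im}z_n\to\infty$. Hence
$$F_n(w+i\operatorname{Im}z_n)\longrightarrow\frac1p-\frac D{4(w+\sigma_0)}$$
locally uniformly in $\operatorname{Re}w>0$. The limit vanishes at $w=pD/4-\sigma_0>0$.

By Hurwitz's theorem, $F_n$ has a zero $\lambda$ with $\operatorname{Re}\lambda>0$ when $n$ is large. Then $(\lambda-A)^{-1}b$ is an eigenfunction of the linearization with eigenvalue $\lambda$.

**Step 4: smooth kernels.** Fix such an $n$. Approximate each $\mathbf 1_{X_j}$ in $L^2$ by uniformly bounded, nonnegative smooth functions of mean $1/n$. Invariance and the gap bound hold as before. The generators converge strongly, and their resolvents are bounded by $1/\operatorname{Re}\lambda$. So the characteristic functions converge locally uniformly to $F_n$, and Hurwitz's theorem applies again. ∎

## 5. Proof of Theorem 4

We perturb a conservative oscillator and use the Pontryagin–Melnikov averaging method.

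### 5.1 The system

Put $q=1/(2p)$. The constants $\eta,\kappa>0$ are chosen below, and $\varepsilon>0$ is chosen last. Set
$$a=\frac{\kappa q}{\eta(1-q)} .$$
Let $\mathcal M$ be the symmetric matrix with zero row sums and
$$\mathcal M_{12}=\eta\varepsilon,\qquad\mathcal M_{13}=\varepsilon^3,\qquad\mathcal M_{23}=a\varepsilon^3 .$$
Put
$$u^*=(1,\varepsilon,\varepsilon^2),\qquad b=\Big(\frac1{p\varepsilon},\frac q{p\varepsilon},2\varepsilon\Big),\qquad\tilde c=(\varepsilon^3,\ \kappa\varepsilon^2,\ 1-\kappa\varepsilon^2-\varepsilon^3).$$
Finally, let $c_i=\tilde c_i/(u_i^*)^p$ and $r_i=b_i-(\mathcal Mu^*)_i/u_i^*$. Then $u^*$ is the steady state of (1). With $s=1-\sum_i\tilde c_iv_i^p$, equation (2) reads

$$\begin{aligned}
\dot v_1&=\eta\varepsilon^2(v_2-v_1)+\varepsilon^5(v_3-v_1)+b_1v_1s,\\
\dot v_2&=\eta(v_1-v_2)+a\varepsilon^4(v_3-v_2)+b_2v_2s,\\
\dot v_3&=\varepsilon(v_1-v_3)+a\varepsilon^2(v_2-v_3)+b_3v_3s.
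\end{aligned}$$

If $A_{ij}$ denote these jump rates, then $r_i>b_i-\sum_{j\neq i}A_{ij}$. So $r,b,c$ are positive for small $\varepsilon$.

Write $(v_1,v_2,v_3)=(x,z,1+\varepsilon y)$. The system becomes

$$\begin{aligned}
\dot x&=-x(y+\varepsilon P)+O(\varepsilon^2),\\
\dot y&=x-1+\varepsilon\big(a(z-1)-(1+2p)y\big)+O(\varepsilon^2),\\
\dot z&=-qz(y+\varepsilon P)+\eta(x-z)+O(\varepsilon^2),
\end{aligned}\tag{15}$$

where $P=\frac{p-1}2y^2+\frac\kappa p(z^p-1)$. On compact subsets of $\{x,z>0\}$, the vector field is smooth jointly in the variables and in $\varepsilon$ near $0$.

### 5.2 The steady state is stable

At $(x,y,z)=(1,0,1)$ the Jacobian is
$$\begin{pmatrix}0&-1&0\\1&0&0\\\eta&-q&-\eta\end{pmatrix}+\varepsilon\begin{pmatrix}0&0&-\kappa\\0&-(1+2p)&a\\0&0&-q\kappa\end{pmatrix}+O(\varepsilon^2).$$
The first matrix has simple eigenvalues $-\eta$ and $\pm i$. For $i$, normalized left and right eigenvectors are $\frac12(1,i,0)$ and $(1,-i,Z)^{\mathsf T}$, with $Z=(\eta+qi)/(\eta+i)$.

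The perturbed eigenvalue therefore has real part
$$\frac\varepsilon2\Big(-(1+2p)+\operatorname{Re}\big((ia-\kappa)Z\big)\Big)+O(\varepsilon^2)=-\frac\varepsilon2\Big(1+2p+\frac{\kappa\eta^2}{1+\eta^2}\Big)+O(\varepsilon^2).$$
So for any $\eta,\kappa>0$, the steady state is exponentially stable when $\varepsilon$ is small.

### 5.3 The averaged energy

At $\varepsilon=0$ we have $\dot x=-xy$ and $\dot y=x-1$. This flow conserves
$$H=\tfrac12y^2+U(x),\qquad U(x)=x-1-\log x .$$
Each level $H=h>0$ is a closed orbit. Let $T(h)$ be its period.

The variable $\zeta=zx^{-q}$ satisfies $\dot\zeta=\eta(x^{1-q}-\zeta)$. So over each closed orbit there is exactly one periodic solution $z$. It is positive, smooth in $h$, and has multiplier $e^{-\eta T(h)}$.

Let $[\,\cdot\,]$ denote the time average along this periodic solution. Averaging the derivatives of $\log x$, $y$, $y^3$ and $z$ gives
$$[y]=0,\qquad[x]=1,\qquad[(x-1)y^2]=0,\qquad q[yz]=\eta(1-[z]).$$
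By (15),
$$\dot H=\varepsilon\big(ay(z-1)-(1+2p)y^2-(x-1)P\big)+O(\varepsilon^2).$$
The average of the bracket is thus

$$\mathcal E(h)=\kappa G(h)-(1+2p)[y^2],\qquad G(h)=\frac{1-[z]}{1-q}-\frac1p[(x-1)z^p].\tag{16}$$

The function $G$ depends on $\eta$ but not on $\kappa$.

**Lemma 9.** *There are $\eta,\kappa,h_*>0$ with $\mathcal E(h_*)=0$ and $\mathcal E'(h_*)<0$.*

*Proof.* Put $m_k=[x^k]$ and $I=m_{3/2}-m_{1/2}$. For fixed $h$, we have $[\zeta]=m_{1-q}$ and $\dot\zeta=O(\eta)$. So $\zeta\to m_{1-q}$ uniformly as $\eta\to0$. Since $pq=1/2$,
$$G(h)\longrightarrow G_0(h)=\frac{1-m_qm_{1-q}}{1-q}-\frac1p\,m_{1-q}^p\,I .$$

We estimate $G_0$ as $h\to\infty$. Let $\bar x$ be the maximum of $x$ on the orbit. Then $\bar x-1=h+\log\bar x\sim h$.

Since $y$ falls from $\sqrt{2h}$ to $-\sqrt{2h}$ at speed at most $1$, we have $T\ge2\sqrt{2h}$. On each of the two halves of the orbit, $dt=|dx|/(x|y|)$. Split the orbit into three parts.

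- The part $x\le e^{-h/2}$ contributes at most $e^{-h/4}$ to $m_{1/2}$.
- On $e^{-h/2}\le x\le1$ we have $U\le h/2$, so $|y|\ge\sqrt h$. This part contributes at most $4h^{-1/2}$ to $\oint\sqrt x\,dt$.
- On $x\ge1$, convexity gives $h-U(x)\ge h(\bar x-x)/(\bar x-1)$. This part contributes to $\oint\sqrt x\,dt$ at most
$$\sqrt{\frac{2(\bar x-1)}h}\int_0^{\bar x}\frac{dx}{\sqrt{x(\bar x-x)}}=\pi\sqrt2+o(1).$$

Hence $m_{1/2}\le(\pi/2+o(1))\,h^{-1/2}$.

Integration by parts gives $I=[\dot y\sqrt x]=\frac12[y^2\sqrt x]\ge0$. Substituting $\frac12y^2=h-(x-1)+\log x$, we get
$$2I=hm_{1/2}+[\sqrt x\log x]\le(\bar x-1)\,m_{1/2}.$$
Since $m_1=1$, Hölder's inequality gives $m_q\le1$ and $m_{1-q}^p\le m_{1/2}$. Therefore $m_qm_{1-q}\to0$ and $m_{1-q}^pI\le\pi^2/8+o(1)$. It follows that
$$\liminf_{h\to\infty}G_0\ge\frac{2p}{2p-1}-\frac{\pi^2}{8p}\ge\frac1p\Big(2-\frac{\pi^2}8\Big)>0 .$$

On the other hand, $G_0\le2$ and $[y^2]\to\infty$. To see the latter, use integration by parts and then Jensen's inequality $[x\log x]\ge0$:
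$$[y^2]=[(x-1)\log x]\ge-[\log x]=h-\tfrac12[y^2].$$

So $G_0/[y^2]$ is positive for large $h$ and tends to $0$. Choose $h_1<h_2$ at which its values are positive and strictly decreasing. Then fix $\eta$ so small that $\Gamma=G/[y^2]$ satisfies $\Gamma(h_1)>\Gamma(h_2)>0$.

Apply the mean value theorem between $h_1$ and the first later point where $\Gamma=\Gamma(h_2)$. This gives $h_*$ with $\Gamma(h_*)>0$ and $\Gamma'(h_*)<0$. Take $\kappa=(1+2p)/\Gamma(h_*)$ in (16). ∎

### 5.4 Proof of part (a)

Consider the return map of (15) to the section $\{y=0,\ x>1\}$, near the unperturbed periodic solution of energy $h_*$. Use coordinates $(h,w)$, where $w$ is the deviation of $z$ from its unperturbed periodic value at energy $h$. The map is smooth, also in $\varepsilon$, and has the form
$$(h,w)\longmapsto\big(h+\varepsilon F(h,w,\varepsilon),\ e^{-\eta T(h)}w+O(\varepsilon)\big),\qquad F(h,0,0)=T(h)\,\mathcal E(h).$$

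Divide the first fixed point equation by $\varepsilon$. At $(h_*,0)$ and $\varepsilon=0$, the resulting equations have an invertible triangular Jacobian, by Lemma 9. The implicit function theorem gives a fixed point $(h_*,0)+O(\varepsilon)$.

At this point the off-diagonal entries of the derivative of the return map are $O(\varepsilon)$. Its eigenvalues are therefore
$$1+\varepsilon T(h_*)\mathcal E'(h_*)+O(\varepsilon^2)\qquad\text{and}\qquad e^{-\eta T(h_*)}+O(\varepsilon).$$
Both lie in $(0,1)$ for small $\varepsilon>0$. The periodic orbit is thus hyperbolic and attracting, and $x$, $z$ and $1+\varepsilon y$ are positive on it. Together with §5.2, this proves (a). ∎

### 5.5 Proof of part (b)

Take the system of part (a) with $\varepsilon$ rational. Its generator $A$ is reversible for the probability $\nu^0\propto(1,\varepsilon^2,\varepsilon^4)$. Let $V$ be its attracting periodic solution.

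Integrating $\frac d{dt}\langle\log V\rangle$ over one period gives
$$\langle b\rangle\oint s\,dt=-\oint\sum_{i<j}\nu_i^0A_{ij}\frac{(V_i-V_j)^2}{V_iV_j}\,dt<0 .$$
The inequality is strict, because otherwise $V$ would be a nonconstant periodic solution of a scalar autonomous equation.

Add a fourth state with $b_4=\langle b\rangle$ and $g_4=1$. Use the measure $\nu=(\theta\nu^0,1-\theta)$. This leaves $\langle b\rangle$ unchanged and multiplies $\Delta_2$ by $\theta$. Fix a rational $\theta\in(0,1)$ for which $\Delta_2<\langle b\rangle$. Join states $1$ and $4$ by the reversible rates $A_{14}=\delta/\nu_1$ and $A_{41}=\delta/\nu_4$.

For $\delta=0$, the function $(\theta^{-1/p}V,0)$ is a periodic solution. Its multipliers are those of $V$, together with $\exp(b_4\oint s\,dt)<1$. The vector field is $C^1$, so an attracting nonconstant periodic orbit persists for small $\delta>0$. It attracts a fixed neighbourhood of the unperturbed orbit. That neighbourhood contains positive points, so the orbit is nonnegative.

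Finally, choose $N$ such that each $n_i=N\nu_i$ is an integer. Replace state $i$ by $n_i$ copies with the same values of $b$ and $g$. Let the rate from a copy of $i$ to a copy of $j\ne i$ be $A_{ij}/n_j$.

The new generator is irreducible, and it is symmetric by reversibility. Under the uniform measure, $\langle b\rangle$ and $\Delta_2$ are unchanged. So (LAS.3c) holds for the system with $r=b$, $c=g/N$ and $u^*=1$. Functions constant on each group of copies evolve by the four-state system, so the periodic solution lifts. ∎

**Remark.** Conjecture 1.5 of [CG] states that self-adjointness of $\widetilde{\mathcal M}$, with compact resolvent, implies local stability. It fails by the three-state mechanism already present in [AR, CG, LX]. Take
$$\mathcal M=\begin{pmatrix}-1&1&0\\1&-2&1\\0&1&-1\end{pmatrix},\qquad r=b=(\varepsilon,\varepsilon,40/p),\qquad c=(1-2\varepsilon,\varepsilon,\varepsilon).$$
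Then $u^*=1$ and $\widetilde{\mathcal M}=\mathcal M$. As $\varepsilon\to0$, the characteristic polynomial of the linearization tends to
$$\lambda(\lambda+1)(\lambda+3)+40=(\lambda+5)(\lambda^2-\lambda+8),$$
which has two roots with real part $1/2$.
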